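\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\D{\mathfrak D}
\newcommand\E{\mathcal E}
\renewcommand\S{\mathfrak S}
\newcommand\up{\mathbf u}
\newcommand\dn{\mathbf d}
\newcommand\rc{\mathrm{rc}}

\title[Dumont permutations and patterns of length four]
{Dumont permutations of the second kind, Dyck paths, and patterns of length four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dumont permutations of the second kind avoiding a pattern of length 4 have been counted for the three patterns that are Dumont permutations themselves. We count them for every pattern of length 4 except $4231$. The answer is explicit for twelve new patterns, and for eight more it is a recurrence that can be evaluated in polynomial time. In particular, the $2413$-avoiders with a prescribed set of values in even positions are counted by a product over the runs of a Dyck path. The formula of Burstein, Elizalde and Mansour for $2143$ is the case of a path with one peak. Finally, we show that the 24 patterns, $4231$ included, form exactly 21 Wilf classes.
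\end{abstract}

\maketitle

\section{Preliminaries}\label{sec:prelim}

Burstein, Elizalde and Mansour \cite{BEM} finished counting the Dumont permutations of the second kind that avoid a 4-letter pattern, under the hypothesis that the pattern is such a permutation too. The purpose of this paper is to remove that hypothesis, which excludes 21 of the 24 patterns. We succeed for all but one of them, and we determine the Wilf classes completely.

\subsection{Patterns}

Let $\S_n$ be the set of permutations of $[n]=\{1,\dots,n\}$. A word with distinct letters \emph{contains} a pattern $\tau\in\S_k$ if some subsequence has its letters in the same relative order as $\tau$, and it \emph{avoids} $\tau$ otherwise. We write $\rc(\tau)$ for the reverse of the complement of $\tau$. For $\sigma\in\S_j$ and $\tau\in\S_k$, put $\sigma\oplus\tau=(\sigma,\tau+j)$ and $\sigma\ominus\tau=(\sigma+k,\tau)$.

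A \emph{Dyck path} of semilength $n$ has $n$ steps $\up=(1,1)$ and $n$ steps $\dn=(1,-1)$, starts at the origin, and stays at nonnegative height. Its \emph{returns} to height $0$ cut it into \emph{prime factors}. A \emph{run} is a maximal string of equal steps. We use the Catalan numbers $C_n$ and the series
\[
C=\sum_{n\ge0}C_nx^n=\frac{1-\sqrt{1-4x}}{2x},\qquad
B=(xC)'=\frac1{\sqrt{1-4x}}.
\]
We also set $\chi(P)=1$ if the statement $P$ is true, and $\chi(P)=0$ if it is false.

\subsection{Dumont permutations}

The set $\D^2_{2n}$ of \emph{Dumont permutations of the second kind} consists of those $\pi\in\S_{2n}$ with $\pi(2k)\le 2k-1\le\pi(2k-1)$ for all $k\in[n]$. Its cardinalities $1,3,17,155,\dots$ are Genocchi numbers \cite{Dumont}. Let $\D^2_{2n}(\tau)$ be the subset avoiding $\tau$. Two patterns are \emph{$\D^2$-Wilf-equivalent} if these subsets have the same size for every $n$.

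Patterns of length 3 were treated in \cite{Bur,Mansour}. For length 4, the following results are known.
\begin{itemize}
\item $|\D^2_{2n}(3142)|=C_n$, by \cite{Bur}.
\item $|\D^2_{2n}(4132)|=C_n$, by \cite{BEM}.
\item $|\D^2_{2n}(2143)|=a_na_{n+1}$, by \cite{BEM}, where
\[
a_{2m}=\frac1{2m+1}\binom{3m}{m},\qquad a_{2m+1}=\frac1{m+1}\binom{3m+1}{m}.
\]
\end{itemize}
Burstein and Jones \cite{BJ} reported in 2021 that no other single pattern of length 4 had been enumerated on $\D^2_{2n}$, and we know of none since. The more recent papers \cite{DLZ,ZZ} prove a Wilf-equivalence on Dumont permutations of the first kind. Our main result is the following.

\begin{theorem}\label{th:main}\leavevmode
\begin{enumerate}
\item For every $\tau\in\S_4$ other than $4231$, the number $|\D^2_{2n}(\tau)|$ is given by the formula or recurrence indicated in Table~\ref{tab}. In each case it can be computed in time polynomial in $n$.
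\item The only $\D^2$-Wilf-equivalences between distinct patterns in $\S_4$ are $1243\sim1324$, $1342\sim1423$ and $3142\sim4132$.
\end{enumerate}
\end{theorem}

In Section~\ref{sec:paths} we prove the product formula for $2413$, which contains the formula for $2143$, and we find the generating function for $3241$. Section~\ref{sec:ends} gives explicit answers for the ten patterns that begin with $1$ or end with $4$. Section~\ref{sec:rec} gives recurrences for eight more patterns, and Section~\ref{sec:wilf} settles the Wilf classification. Several results along the way hold for patterns of any length.

We have not found closed forms for the eight patterns of Section~\ref{sec:rec}. For $4231$, the reverse of $1324$, we have neither a formula nor a polynomial-time recurrence.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|r|r|l|l}
$\tau$ & $n=3$ & $n=4$ & $|\D^2_{2n}(\tau)|$, with $m=n-1$ & Reference\\ \hline
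$1234$ & 17 & 6 & $0$ for $n\ge5$ & Theorem \ref{th:first}\\
$1243$, $1324$ & 4 & 0 & $0$ for $n\ge4$ & Theorem \ref{th:first}\\
$1342$, $1423$ & 8 & 18 & $5\cdot2^{m-1}-2$ for $m\ge1$ & Theorem \ref{th:first}\\
$1432$ & 10 & 35 & $\binom{2m+1}{m}$ & Theorem \ref{th:first}\\
$2134$ & 10 & 20 & $0$ for $n\ge7$ & Theorem \ref{th:last}\\
$2314$ & 13 & 54 & $(35m^2+149m-420)2^{m-6}+10$, $m\ge4$ & Theorem \ref{th:last}\\
$3124$ & 6 & 14 & $5\cdot2^{m-1}-2m$ for $m\ge1$ & Theorem \ref{th:last}\\
$3214$ & 13 & 58 & $\frac{2m+3}{2}\binom{2m}{m}-2^{2m-1}$ & Theorem \ref{th:last}\\
$2143$ & 6 & 21 & $a_na_{n+1}$ & \cite{BEM}\\
$3142$, $4132$ & 5 & 14 & $C_n$ & \cite{Bur,BEM}\\
$2413$ & 13 & 66 & sum of products of the $a_r$ & Theorem \ref{th:2413}\\
$3241$ & 12 & 53 & algebraic generating function & Theorem \ref{th:3241}\\ \hline
$3412$ & 15 & 97 & recurrence & Theorem \ref{th:local}\\
$4312$ & 15 & 97 & recurrence & Theorem \ref{th:local}\\
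$3421$ & 15 & 101 & recurrence & Theorem \ref{th:local}\\
$4321$ & 15 & 101 & recurrence & Theorem \ref{th:dec}\\
$4213$ & 13 & 73 & recurrence & Theorem \ref{th:stack}\\
$2431$ & 15 & 92 & recurrence & Theorem \ref{th:stack}\\
$4123$ & 10 & 36 & recurrence & Theorem \ref{th:stack}\\
$2341$ & 15 & 85 & recurrence & Theorem \ref{th:stack}\\ \hline
$4231$ & 14 & 84 & Open &
\end{tabular}
\medskip
\caption{Dumont permutations of the second kind avoiding a 4-letter pattern}\label{tab}
\end{table}

\subsection{Pairs and paths}\label{sub:pairs}

Write $\pi\in\S_{2n}$ as $u_1l_1u_2l_2\cdots u_nl_n$. We call the $u_k$ \emph{upper} values, the $l_k$ \emph{lower} values, and $u_kl_k$ the $k$th \emph{pair}. For $\varepsilon\in\{0,1\}$, define the \emph{thresholds} $t_k=2k-1+\varepsilon$ and the set
\[
\E^\varepsilon_n=\{\pi\in\S_{2n}: l_k\le t_k\le u_k\text{ for all }k\}.
\]
Then $\E^0_n=\D^2_{2n}$, and $\rc$ exchanges $\E^0_n$ with $\E^1_n$. We take $\varepsilon=0$ unless we say otherwise.

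Note that $l_i<u_j$ whenever $i\le j$. Once $k$ is fixed, a value is \emph{earlier} or \emph{later} if it belongs to a pair before or after the $k$th. Every upper value below $t_k$ is earlier, and every lower value above $t_k$ is later. Every later value that is at most $t_k$ is lower, and every earlier value that is at least $t_k$ is upper.

The \emph{path} of $\pi$ has $\up$ as its $v$th step if $v$ is lower, and $\dn$ if $v$ is upper. Given the path, we can choose $l_1,l_2,\dots$ in turn, and independently $u_n,u_{n-1},\dots$ in turn. The numbers of \emph{candidates} for $l_k$ and for $u_k$ are
\[
H_k=\#\{\text{lower values}\le t_k\}-(k-1),\qquad
K_k=\#\{\text{upper values}\ge t_k\}-(n-k).
\]
Let $h(v)$ be the height after $v$ steps. For $\varepsilon=0$ we have $H_k=(h(2k-1)+1)/2$ and $K_k=1+h(2k-2)/2$. So the paths that occur are exactly the Dyck paths, and by symmetry this is also true for $\varepsilon=1$.

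\section{Dumont permutations avoiding 2413 or 3241}\label{sec:paths}

For these two patterns we can count the avoiders with any given path.

\subsection{Avoiding 2413}

For a run $R$ of a path, let $|R|$ be its length and $h_R$ the height of its lower end.

\begin{theorem}\label{th:2413}
Let $w$ be a Dyck path of semilength $n$. The number of permutations in $\D^2_{2n}(2413)$ with path $w$ is
\[
W(w)=\prod_{\text{up-runs }R}a_{|R|+\chi(h_R\text{ odd})}
\prod_{\text{down-runs }R}a_{|R|+\chi(h_R\text{ even})}.
\]
Hence $|\D^2_{2n}(2413)|=\sum_wW(w)$, summed over the Dyck paths of semilength $n$.
\end{theorem}

\begin{remark}
The sum can be evaluated one run at a time, in polynomial time. Its first values are $1,3,13,66,369$. For $w=\up^n\dn^n$, the proof shows that the permutations counted are those whose lower entries avoid $213$ and whose upper entries avoid $132$. By \cite[Section 3.3]{BEM}, these form exactly $\D^2_{2n}(2143)$. Thus $W(\up^n\dn^n)=a_na_{n+1}$ is the formula for $2143$.
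\end{remark}

We will use one fact from \cite[Section 3.3]{BEM}: there are $a_r$ permutations $\sigma\in\S_r$ that avoid $213$ and satisfy $\sigma(i)\le2i-1$ for all $i$.

\begin{lemma}\label{lem:2413}
A permutation $\pi\in\D^2_{2n}$ contains $2413$ if and only if, for some $k$, there are an earlier value $a$ and a later value $d$ such that $l_k<a<d\le t_k$ or $t_k\le a<d<u_k$.
\end{lemma}

\begin{proof}
Such values give the occurrence $a\,u_k\,l_k\,d$. Conversely, take any occurrence. Its second entry may be replaced by the upper entry of the same pair, and its third by the lower entry of the same pair. So there is an occurrence $a\,u_j\,l_k\,d$ with $j\le k$. Choose one with $k-j$ minimal, and then with $d-a$ minimal.

Suppose that $j<k$. By minimality, $l_i>a$ for $j\le i<k$, and $u_i<d$ for $j<i\le k$. Since $l_i<u_{i+1}$, all the $2(k-j)$ entries between $u_j$ and $l_k$ lie in the interval $(a,d)$. But $a<l_j\le t_j$ and $t_k\le u_k<d$, so this interval contains at least $2(k-j)+1$ values. One of them stands to the left of $u_j$ or to the right of $l_k$. It can replace $a$ or $d$, a contradiction.

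Hence $j=k$. If $a<t_k<d$, then $t_k$ could replace $a$ or $d$. So $d\le t_k$ or $a\ge t_k$.
\end{proof}

\begin{lemma}\label{lem:runs}
Fix $\varepsilon\in\{0,1\}$ and a Dyck path. Consider the arrangements of the lower values with $l_k\le t_k$ in which $l_k<a<d\le t_k$ never holds for an earlier $a$ and a later $d$. Their number is a product over the up-runs. A run of length $r$ contributes $a_r$ if its least value is a threshold, and $a_{r+1}$ otherwise.
\end{lemma}

\begin{proof}
The condition says that $l_k$ belongs to the highest maximal interval of candidates for $l_k$. If $t_k$ lies in an up-run $R$, that interval consists of the values of $R$ that are at most $t_k$ and exceed all previous choices from $R$. So the choices made at the thresholds in $R$ form an arbitrary increasing sequence in $R$ with $l_k\le t_k$. Call the maximal intervals of $R$ left over by this sequence its \emph{gaps}.

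If $t_k$ is upper, then $l_k$ comes from the highest gap below $t_k$ that is not yet exhausted. There is one, since $H_k\ge1$. Within a gap, each choice must come from the highest remaining interval, and this restriction does not involve the other gaps. An arrangement is therefore specified by independent choices: an increasing sequence in each up-run, and an admissible order for each of its gaps. It follows that the count is a product over the up-runs, and that the factor of a run depends only on its length $r$ and on whether it begins with a threshold.

Suppose that it does. The factor can then be computed on the path $\up^r\dn^r$ with $\varepsilon=0$. There the condition says that each $l_k$ lies in the highest maximal interval of unused elements of $[r]$, that is, $l_1\cdots l_r$ avoids $213$. So the factor is $a_r$.

Finally, in a run of length $r+1$ that begins with a threshold, the first choice is forced. Deleting it leaves a run of length $r$ that does not begin with a threshold, so such a run has factor $a_{r+1}$.
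\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2413}]
Given $w$, the first configuration in Lemma~\ref{lem:2413} depends only on the arrangement of the lower values, and the second only on that of the upper values. The two counts therefore multiply. Lemma~\ref{lem:runs} with $\varepsilon=0$ gives the first product, since an up-run begins with an odd value exactly when $h_R$ is even.

The map $\rc$ turns the second configuration into the first one with $\varepsilon=1$. It sends a down-run with largest value $q$ to an up-run with least value $2n+1-q$. This is a threshold exactly when $q$ is odd, that is, when $h_R$ is odd. This gives the second product.
\end{proof}

\begin{corollary}
We have $\lim_{n\to\infty}|\D^2_{2n}(2413)|^{1/n}=125/16$.
\end{corollary}

\begin{proof}
Let $f=\sum_ma_{2m}z^{2m}$. Then $f=1+z^2f^3$ and $\sum_ma_{2m+1}z^{2m+1}=zf^2$, and these series converge for $z^2\le4/27$. Let $X(z)$ and $Y(z)$ count weighted up-runs and down-runs by length. They are matrices indexed by the parities of the initial and final heights, and
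\[
I+X=\begin{pmatrix}f&zf^2\\ zf^3&f^2\end{pmatrix},\qquad
I+Y=\begin{pmatrix}f^2&zf^2\\ zf^3&f\end{pmatrix},\qquad
\det(I-XY)=f^2(5-4f).
\]
The only positive zero $z_0$ of the determinant is given by $f=5/4$, so $z_0^2=16/125$. By the Perron--Frobenius theorem, the sum $\sum_NT_Nz^N$ of the entries of $\sum_j(XY)^j$ has radius of convergence $z_0$. Here $T_N$ is the total weight of the $N$-step paths, allowed to go below the axis, that start at height $0$ or $1$, begin with $\up$ and end with $\dn$. The inequality $|\D^2_{2n}(2413)|\le T_{2n}$ gives the upper bound.

For the lower bound, fix $N$. For some pair of endpoints, the paths joining them have total weight at least $T_N/(2N+2)$. Let $P$ and $Q$ be two of them. The path $Q^*$ obtained by reflecting $Q$ from left to right and raising it by $1$ has the same weight as $Q$. The path $P\,\up\up\dn\,Q^*\,\up\dn\dn$ ends at its initial height. Concatenate such paths at a sufficiently high fixed level of the right parity, and complete the result to a Dyck path of semilength $n$ with a bounded number of further steps. This shows that the lower limit is at least $(T_N/(2N+2))^{2/(N+3)}$. Now take the upper limit over $N$.
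\end{proof}

\subsection{Avoiding 3241}

\begin{theorem}\label{th:3241}
We have
\[
\sum_{n\ge0}|\D^2_{2n}(3241)|x^n=\frac{1-x(B+C)}{1-x(1+B+C)}=1+x+3x^2+12x^3+53x^4+\cdots.
\]
\end{theorem}

\begin{proof}
Let $\pi$ avoid $3241$, and suppose that $u_j$ has a larger entry to its left. Let $a$ be the least such entry. Take $z$ maximal with $u_j,\dots,u_z<a$, and put $b=\max(u_j,\dots,u_z)$. No entry $d<b$ follows the $z$th pair, since $a\,b\,u_{z+1}\,d$ would be an occurrence of $3241$. As $b\ge u_z\ge2z-1$, the first $z$ pairs consist exactly of $[2z-1]$ and $a$. So $u_z=2z-1$, and $a$ is the only larger entry to the left of $u_j$.

Next, suppose that $l_i>l_{i+1}$. No entry to the left of $l_i$ lies in the interval $(l_i,u_{i+1})$, since it would complete a $3241$. In particular, both $2i$ and $l_{i+1}$ follow the $i$th pair. Then two entries of the first $i$ pairs exceed $2i$, and hence exceed $u_{i+1}$, which we have just excluded. So the lower entries increase.

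Let $U_1<\dots<U_n$ be the upper values. Each has at most one larger entry to its left. Hence $u_1\cdots u_n$ is obtained from $U_1\cdots U_n$ by choosing disjoint intervals $[i,z]$ with $i<z$ and replacing $U_i\cdots U_z$ by $U_zU_i\cdots U_{z-1}$. Moreover, $U_{z-1}=2z-1$ for each interval.

Conversely, a Dumont permutation of this form avoids $3241$. The first two entries of an occurrence would be $u_i$ and $u_j$ with $i<j\le z$, for one of the intervals $[i,z]$. The other two would follow the $z$th pair, where all values exceed $2z-1\ge u_j$.

For each interval $[i,z]$, mark the down-steps $U_i,\dots,U_{z-1}$ of the path. The Dumont condition says that no return is marked. The condition $U_{z-1}=2z-1$ says that if a marked step ends above height $1$, then the next down-step is marked too. Write a prime factor as $\up P_1\cdots P_r\dn$ with all $P_i$ prime. The marked steps form an arbitrary final segment of the down-steps of each $P_i$. Since $\sum_{s\ge1}(s+1)C_{s-1}x^s=x(B+C)$, the marked prime factors have generating function $x/(1-x(B+C))$. The theorem follows.
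\end{proof}

\section{Dumont permutations avoiding a pattern that begins with 1 or ends with 4}\label{sec:ends}

\subsection{Patterns beginning with 1}

A \emph{core} of size $m$ is a word $u_1l_1\cdots u_ml_m$ of distinct letters from $[2m+1]$ with $l_i\le2i\le u_i$. Every $\pi\in\D^2_{2m+2}$ has $\pi(2)=1$. Deleting the first pair and subtracting $1$ from the other entries is therefore a bijection from $\D^2_{2m+2}$ to the cores of size $m$.

\begin{theorem}\label{th:first}
For every nonempty pattern $\sigma$, the patterns $1\oplus\sigma$ and $1\oplus\rc(\sigma)$ are $\D^2$-Wilf-equivalent. For $m\ge1$,
\[
|\D^2_{2m+2}(1342)|=|\D^2_{2m+2}(1423)|=5\cdot2^{m-1}-2,\qquad
|\D^2_{2m+2}(1432)|=\binom{2m+1}m.
\]
The nonzero values of $|\D^2_{2n}(\tau)|$ for $n=1,2,\dots$ are $1,3,17,6$ when $\tau=1234$, and $1,3,4$ when $\tau=1243$ or $1324$.
\end{theorem}

We need the familiar block decomposition of $231$-avoiding alternating permutations, in the following form.

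\begin{lemma}\label{lem:forest}
The $231$-avoiding permutations of $[2m]$ with $u_1>l_1<u_2>\dots>l_m$ correspond bijectively to the plane forests with vertices $1,\dots,m$ numbered in preorder. If vertex $i$ has depth $\delta_i$ (roots have depth $0$) and $s_i$ proper descendants, then
\[
l_i=2i-1-\delta_i,\qquad u_i=2i-\delta_i+2s_i.
\]
\end{lemma}

\begin{proof}
The entries below $u_1$ precede those above it, so $u_1=2k$ is even. Also $l_1=1$, since otherwise $l_1u_21$ is an occurrence of $231$. So the permutation is $(2k,1,\gamma'+1,\gamma''+2k)$, where $\gamma'$ and $\gamma''$ are arbitrary permutations of the same kind. Let $\gamma'$ give the descendants of the first root and $\gamma''$ the remaining trees. The formulas follow by induction.
\end{proof}

Recall that these forests are encoded by the sequences of nonnegative integers with $\delta_1=0$ and $\delta_{i+1}\le\delta_i+1$.

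\begin{proof}[Proof of Theorem~\ref{th:first}]
A Dumont permutation avoids $1\oplus\sigma$ if and only if its core avoids $\sigma$. Reversing a core and replacing each letter $v$ by $2m+2-v$ gives a core. This proves the first claim.

A core is determined by the permutation $\gamma\in\S_{2m}$ with the same relative order, together with its missing letter $g$. It is recovered by adding $1$ to those entries of $\gamma$ that are at least $g$.

A core avoids $321$ exactly when both the $u_i$ and the $l_i$ increase. This leaves $C_m$ choices for $\gamma$. Each has $l_i\le2i-1$ and $u_i\ge2i$, so all $2m+1$ values of $g$ are allowed.

For $231$ we apply Lemma~\ref{lem:forest} to $\gamma$. The conditions $l_i\le2i$ always hold. The conditions $u_i\ge2i$ say that every leaf, and hence every vertex, has $\delta_i=0$, or has $\delta_i=1$ and $g\le2i-1$. There are $2^{m-1}$ such forests for $g=1$, and $2^{m-j}$ for each $g\in\{2j,2j+1\}$ with $j\in[m]$. The total is
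\[
c_m=5\cdot2^{m-1}-2.
\]

If a core avoids $132$, then $l_i<l_1\le2$ for all $i\ge2$. So $m\le2$, and for $m=2$ there are four cores, of the form $u_12u_21$. If a core with $m\ge2$ avoids $123$, the $2m-4$ letters between $l_1$ and $u_m$ belong to $\{1,2m+1\}$. So $m\le3$. All cores with $m\le2$ avoid $123$, and for $m=3$ we get the six cores $u_12716l_3$.
\end{proof}

\subsection{Patterns ending with 4}

\begin{theorem}\label{th:last}
We have
\begin{align*}
|\D^2_{2m+2}(3214)|&=\frac{2m+3}2\binom{2m}m-2^{2m-1}&&(m\ge1),\\
|\D^2_{2m+2}(3124)|&=5\cdot2^{m-1}-2m&&(m\ge1),\\
|\D^2_{2m+2}(2314)|&=(35m^2+149m-420)2^{m-6}+10&&(m\ge4).
\end{align*}
For $m=1,2,3$ the last number is $3,13,54$. The nonzero values of $|\D^2_{2n}(2134)|$ for $n=1,2,\dots$ are $1,3,10,20,19,21$.
\end{theorem}

\begin{proof}
A \emph{prefix} is a word $\omega=u_1l_1\cdots u_ml_m$ of distinct letters from $[2m+1]$ with $l_i\le2i-1\le u_i$. Let $g$ be its missing letter. If $g\ne2m+1$, define $j$ by $u_j=2m+1$, and let $\omega'$ be $\omega$ with $u_j$ deleted.

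The last upper entry of $\pi\in\D^2_{2m+2}$ is $2m+2$ or $2m+1$. In the first case $\pi=(\omega,2m+2,g)$, and $\pi$ avoids $\sigma\oplus1$ exactly when $\omega$ avoids $\sigma$. In the second case $\pi$ comes from such a permutation with $g\ne2m+1$ by exchanging the two largest values, and it avoids $\sigma\oplus1$ exactly when $\omega'$ avoids $\sigma$. Hence
\[
|\D^2_{2m+2}(\sigma\oplus1)|=P_m+Q_m,
\]
where $P_m$ counts the prefixes for which $\omega$ avoids $\sigma$, and $Q_m$ counts those with $g\ne2m+1$ for which $\omega'$ does.

\smallskip
\emph{Case 1: $\sigma=321$.} The word $\omega$ avoids $321$ when both the $u_i$ and the $l_i$ increase, so its relative order is given by a Dyck path. The conditions $l_i\le2i-1$ say that $g$ exceeds the position of the first step of the last prime factor. If that factor has semilength $k$, there are $2k$ choices for $g$. So $\sum_{m\ge1}P_mx^m=2xBC=B-1$.

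The word $\omega'$ also avoids $321$ exactly when its upper and its lower letters increase. The only point to check is that $l_j>l_k$ with $k>j$ produces a $321$. It does, because $l_k$ and the first $2j-2$ letters cannot all be smaller than $l_j\le2j-1$.

Regard the $l_i$ as up-steps and the other elements of $[2m]$ as down-steps. We get a Dyck path with a marked down-step $g$. The $i$th upper letter of $\omega'$ is at least $2i$, with equality exactly when it is a return that precedes $g$. It is required to exceed $2i$ when $i\ge j$. So the number of choices for $j$ is the total semilength of the prime factor containing $g$ and all later factors. Hence
\[
\sum_mQ_mx^m=C\cdot x(xBC)'=xCB^3=(B^3-B^2)/2.
\]
Extracting coefficients gives the first formula.

\smallskip
\emph{Case 2: $\sigma=312$.} Suppose that the first $i-1$ pairs are $21,43,\dots$. Then $l_i=2i-1$. Unless $u_i$ is the deleted letter, no later letter may lie between $l_i$ and $u_i$. So either $u_i=2i$, or $u_i=2i+1$ and $g=2i$. The second option leaves no candidate for $l_{i+1}$ and so forces $i=m$. Hence $P_m=2$.

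In a prefix counted by $Q_m$, the first $j$ pairs are forced in the same way. The rest is a translate of an arbitrary $312$-avoiding core of size $m-j$. So $Q_m=1+c_1+\dots+c_{m-1}$, which gives the second formula.

\smallskip
\emph{Case 3: $\sigma=213$.} The word $\omega$ or $\omega'$ avoids $213$ exactly when its upper letters decrease and exceed all its lower letters, while its lower letters avoid $213$ and increase up to the last upper letter. Comparing the first and last upper letters gives $3m-2\le2m+1$ for $\omega$, and $3m-5\le2m$ for $\omega'$. So $m\le5$. Listing these words for $m=1,\dots,5$ gives $P_m=2,4,4,0,0$ and $Q_m=1,6,16,19,21$.

\smallskip
\emph{Case 4: $\sigma=231$.} By Lemma~\ref{lem:forest}, $P_m$ counts the pairs of a forest and a letter $g$ such that
\[
\delta_i\in\{0,1\}\text{ if }g\ge2i,\qquad
\delta_i=1\text{ if }g=2i-1,\qquad
\delta_i\in\{1,2\}\text{ if }g\le2i-2.
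\]
Let $m\ge2$. There are $2^{m-1}$ forests for each $g\in\{2m,2m+1\}$, there are $2^{m-2}$ for each $g\in\{2\}\cup\{3,5,\dots,2m-1\}$, and there are $3\cdot2^{m-3}$ for each $g\in\{4,6,\dots,2m-2\}$. Hence $P_m=(5m+2)2^{m-3}$, while $P_1=2$.

Now let $\omega'$ avoid $231$. If $l_{j-1}>l_j$, no letter $x$ lies between them in value, since $x\,u_{j-1}l_j$ or $l_{j-1}u_{j+1}x$ would be a $231$. Likewise no later letter is smaller than $l_j$. So exchanging $l_{j-1}$ and $l_j$ gives another word of the same kind. We may therefore assume that $j=1$ or $l_{j-1}<l_j$, provided that we count the word twice when no letter lies between $l_{j-1}$ and $l_j$ in value and $l_j\le2j-3$.

Insert $l_j+\frac12$ just before $l_j$. By Lemma~\ref{lem:forest}, the result corresponds to a forest in which $j$ is a leaf. To recover $\omega'$ from the formulas of that lemma, delete $u_j$, subtract $1$ from the upper entries of the ancestors of $j$ and from all entries after $l_j$, and then add $1$ to the entries that are at least $g$. Here $g\in[2m]$. The conditions on a prefix become the following.
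\begin{itemize}
\item The root $r$ of the tree containing $j$ satisfies $g\ge2r$.
\item Each $i>j$ has $\delta_i=0$, or has $\delta_i=1$ and $g\le2i-2$.
\item Each $i<j$ that is not an ancestor of $j$ has $\delta_i\le1$, or has $\delta_i=2$ and $g\le2i-2$.
\item Each ancestor $i$ of $j$ has $\delta_i\le2s_i$, or has $\delta_i=2s_i+1$ and $g\le2i-2$.
\end{itemize}
By the second and third conditions, an ancestor of $j$ of depth at least $2$ has only one child. So the fourth says that $\delta_j\le3$, or that $\delta_j=4$ and $g\le2j-4$. The word counts twice when $j$ is a child of $j-1$ and either $\delta_j\ge3$, or $\delta_j=2$ and $g\ge2j-2$.

Let $Q'_m$ be the part of $Q_m$ with $r=1$. The vertices before $r$ form an arbitrary forest of depth at most $1$, so
\[
Q_m=Q'_m+\sum_{k=1}^{m-1}2^{m-k-1}Q'_k.
\]
We have $Q'_1=1$. For $m\ge2$, the case $j=1$ contributes $c_{m-1}$ to $Q'_m$. Put $e=\max(2,\lceil g/2\rceil)$ and $N(q)=2^{\max(q-e,0)}$. Separating the cases $\delta_j=1,2,3,4$, we find that each pair $(g,j)$ with $2\le g\le2m$ and $2\le j\le m$ contributes
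\begin{multline*}
2^{m-\max(j,e)}\Bigl(N(j-1)+\chi(j\ge3)\bigl(N(j-1)+\chi(g\ge2j-2)\bigr)\\
+2\chi(j\ge4)N(j-2)+2\chi\bigl(j\ge\max(5,e+2)\bigr)N(j-3)\Bigr).
\end{multline*}
This gives $Q'_2=6$ and $Q'_3=29$.

For $m\ge4$, the terms with $e=2$ add up to $(21m-40)2^{m-4}$. For a fixed $e\ge3$, the terms with $j\le e$ add up to $(10e-22)2^{m-e}$. As long as $j\le m$, the value $j=e+1$ gives $9\cdot2^{m-e-1}$, the value $j=e+2$ gives $16\cdot2^{m-e-2}$, and each larger $j$ gives $14\cdot2^{m-e-2}$. Summing, we obtain for $m\ge4$
\[
Q'_m=(35m+2)2^{m-4}-10m+3,\qquad Q_m=(35m^2+109m-436)2^{m-6}+10.
\]
Adding $P_m$ completes the proof.
\end{proof}

\section{Recurrences for eight further patterns}\label{sec:rec}

The map $\rc$ sends $3421$, $2431$ and $2341$ to $4312$, $4213$ and $4123$. It is therefore enough to treat the latter three patterns on $\E^\varepsilon_n$ for both values of $\varepsilon$, together with $3412$ and $4321$.

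\subsection{Avoiding 3412, 4312 or 3421}

We use a code of the Foata--Zeilberger type \cite{FZ}. For $\pi\in\E^\varepsilon_n$, let $\alpha_k$ be the number of later values in $(l_k,t_k]$, and let $\beta_k$ be the number of earlier values in $[t_k,u_k)$. These numbers record which candidates were chosen in Section~\ref{sub:pairs}. So $\pi$ is encoded bijectively by a Dyck path and integers $0\le\alpha_k<H_k$ and $0\le\beta_k<K_k$.

Let $z_k$ be the least later value above $t_k$, or $2n+1$ if there is none. Let $z'_k$ be the greatest earlier value below $t_k$, or $0$ if there is none. Put
\[
r_k=z_k-t_k-\chi(t_k\text{ is lower}),\qquad r'_k=t_k-z'_k-\chi(t_k\text{ is upper}).
\]
The candidates for $u_k$ that are below $z_k$ are the $r_k$ integers just below $z_k$. The candidates for $l_k$ that are above $z'_k$ are the $r'_k$ integers just above $z'_k$.

\begin{theorem}\label{th:local}
Let $\pi\in\E^\varepsilon_n$.
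\begin{enumerate}
\item $\pi$ avoids $3412$ if and only if $\alpha_k\beta_k=0$, $\alpha_k\le r'_k$ and $\beta_k\le r_k$ for all $k$.
\item $\pi$ avoids $4312$ if and only if $H_{k+1}-\alpha_{k+1}\ge H_k-\alpha_k-1$ for all $k<n$, and every $k$ with $\beta_k<K_k-1$ has $\alpha_k=0$ and $\beta_k<r_k$.
\end{enumerate}
Consequently, for $\tau\in\{3412,4312,3421\}$, the number $|\D^2_{2n}(\tau)|$ is given by $n$ steps of a transfer recurrence on $O(n^5)$ states.
\end{theorem}

\begin{proof}
(1) As in Lemma~\ref{lem:2413}, we may take an occurrence of the form $a\,u_j\,l_k\,d$. If $l_j<d$, then $a\,u_j\,l_j\,d$ is an occurrence. Otherwise $j<k$, and $l_j\,u_k\,l_k\,d$ is one. So $\pi$ contains $3412$ exactly when $l_k<d<a<u_k$ for some $k$, some earlier $a$ and some later $d$. This is possible with $d\le t_k\le a$ exactly when $\alpha_k\beta_k>0$, with $d>t_k$ exactly when $\beta_k>r_k$, and with $a<t_k$ exactly when $\alpha_k>r'_k$.

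(2) There is an occurrence whose second entry is lower exactly when the lower entries contain $312$. This happens exactly when $l_k>l_j>l_{k+1}$ for some $k$ and some $j>k+1$. Since $H_k-1-\alpha_k$ counts the later entries below $l_k$, the first condition says that the lower entries avoid $312$.

Assume that they do. Then $u_k$ is the second entry of an occurrence exactly when some earlier entry exceeds it and some later entry lies in $(l_k,u_k)$. The former means $\beta_k<K_k-1$, and the latter means $\alpha_k>0$ or $\beta_k\ge r_k$.

For the last claim, note that $z_n=2n+1$ and $z'_1=0$. The remaining values are determined by two rules:
\begin{itemize}
\item $z_{k-1}$ is the least of $z_k$, the lower values in $\{t_k-1,t_k\}$, and, if $\beta_k<r_k$, the value $u_k=z_k-r_k+\beta_k$;
\item $z'_{k+1}$ is the greatest of $z'_k$, the upper values in $\{t_k,t_k+1\}$, and, if $\alpha_k<r'_k$, the value $l_k=z'_k+r'_k-\alpha_k$.
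\end{itemize}
Take $(h(2k-2),h(2k-1),h(2k),\alpha_k,\beta_k,z_k,z'_k)$ as the $k$th state. The conditions on the code, these two rules, and the conditions in (1) and (2) each involve at most two consecutive states. The avoiders correspond bijectively to the sequences of $n$ states that satisfy them. If $F_k(s)$ counts the admissible sequences of $k$ states ending in $s$, then $F_{k+1}(s')=\sum_sF_k(s)$, summed over the states $s$ that may precede $s'$.
\end{proof}

\subsection{Avoiding 4321}

Here the length of the pattern makes no difference.

\begin{theorem}\label{th:dec}
The number $|\D^2_{2n}((d+1)\cdots21)|$ counts the walks of $4n$ steps from the origin to itself in $\{x\in\mathbb Z^d:x_1\ge\dots\ge x_d\}$ in which
\begin{itemize}
\item steps $1,5,9,\dots$ add $1$ to a nonnegative coordinate,
\item steps $3,7,11,\dots$ add $1$ to a negative coordinate,
\item steps $2,4,6,\dots$ subtract $1$ from any coordinate.
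\end{itemize}
For fixed $d$, counting these walks step by step takes polynomial time.
\end{theorem}

\begin{proof}
We use Fomin's growth diagrams, as presented in \cite[Section 2]{Kra} up to reflection and conjugation. Consider a Ferrers board justified to the northwest, and the placements of dots on it with at most one dot in each row and column. They correspond bijectively to the sequences of partitions, one at each vertex of the southeast border, that begin and end with the empty partition, gain at most one box at each east step, and lose at most one box at each north step. The partition changes exactly when the column or row being passed has a dot. The number of parts at a vertex $P$ is the length of the longest decreasing sequence of dots northwest of $P$.

Draw $\pi$ with dots in the cells $(i,\pi(i))$. Let $\Gamma$ be the staircase from $(0,0)$ to $(2n,2n)$ that alternates east and north steps, starting east. Then $\pi\in\D^2_{2n}$ exactly when the dots in odd columns are above $\Gamma$ and those in even columns are below it. Apply the correspondence to the board above $\Gamma$ and, after a half turn, to the board below it. We obtain a pair of partitions $(\lambda,\mu)$ at each vertex of $\Gamma$. An odd column adds a box to $\lambda$, and an even column removes a box from $\mu$. A row either removes a box from $\lambda$ or adds one to $\mu$. Every such sequence, with empty partitions at both ends, comes from exactly one $\pi$.

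Any decreasing subsequence splits into a part northwest of some vertex of $\Gamma$ and a part southeast of it. Indeed, its dots above $\Gamma$ come first. If $(i,a)$ is the last of them and $(j,b)$ is the next dot, the vertex $(\max(i,b),\max(i-1,b))$ will do. The case in which one part is empty is clear.

So $\pi$ avoids $(d+1)\cdots21$ exactly when $\lambda$ and $\mu$ have at most $d$ parts in total at every vertex. Now put $x=(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1)$.
\end{proof}

\subsection{Avoiding 4213, 2431, 4123 or 2341}

\begin{theorem}\label{th:stack}
For $\tau\in\{4213,2431,4123,2341\}$, the number $|\D^2_{2n}(\tau)|$ is given by a recurrence of the form \eqref{eq:stack} on polynomially many states. It can therefore be computed in polynomial time.
\end{theorem}

The recurrence is the usual one for pushdown automata. Suppose that a procedure makes $O(n)$ moves, with integer weights. It uses a bounded number of registers and one stack, all holding integers of absolute value $O(n)$. Call the contents of the registers, together with the number of moves made, a \emph{state}. Let $N(p,q)$ be the total weight of the move sequences from state $p$ to state $q$ that begin and end with an empty stack. Splitting off the first move, and the matching pop if that move is a push, gives
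\begin{equation}\label{eq:stack}
N(p,q)=\chi(p=q)+\sum_{p\to p'}\mathrm{wt}\cdot N(p',q)
+\sum_{p\to p',\;s\to s'}\mathrm{wt}\cdot N(p',s)N(s',q).
\end{equation}
The first sum is over the moves that leave the stack alone. The second is over a push and a pop of the same integer. In both, $\mathrm{wt}$ is the product of the weights of the moves shown. There are polynomially many states, so it suffices to generate the avoiders by such a procedure.

We begin with a description in the spirit of the insertion encoding \cite{ALR}. When a permutation is read from left to right, a \emph{hole} is an unread value below the current maximum. We keep the holes divided into \emph{groups}, each consecutive among the holes, and we discard empty groups.

\begin{lemma}\label{lem:groups}
A permutation avoids $4213$ if and only if it obeys rule \textup{(a)}, and it avoids $4123$ if and only if it obeys rule \textup{(b)}.
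\begin{enumerate}
\item[(a)] The holes created by a new maximum join the highest group, or form one if there is none. Any other entry belongs to the highest group, and splits it into the parts below and above that entry.
\item[(b)] The holes created by a new maximum form singleton groups. Any other entry is the largest element of its group, and causes all higher groups to merge.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that the rule is obeyed and that $M\,x\,y\,z$ is an occurrence of $4213$. Once $x$ is read, $y$ and $z$ lie in different groups. Groups never merge, so $y$ cannot be read before $z$, a contradiction.

Conversely, while the rule is obeyed, any two consecutive groups $G'<G$ have a witness: entries $M$ and $x$, already read in this order, with $\max G'<x<\min G<M$. Indeed, an entry that splits the highest group serves as $x$ for the upper part, the lower part keeps its minimum, and adding new holes changes no minimum. If an entry $y$ is now taken from $G'$, then $M,x,y,\min G$ is an occurrence of $4213$.

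(b) While the rule is obeyed, two holes $y<z$ are in the same group exactly when both were holes above some entry $x$ at the time $x$ was read. This is exactly when reading $y$ before $z$ produces an occurrence $M\,x\,y\,z$ of $4123$.
\end{proof}

For $\pi\in\E^\varepsilon_n$, put $M_0=0$ and $M_k=\max(u_1,\dots,u_k)$, so that $M_k\ge2k$. If $\pi$ avoids $4213$ or $4123$, then
\begin{equation}\label{eq:top}
\text{each $u_k$ is a new maximum or the largest hole.}
\end{equation}
Otherwise a later value $z\in(u_k,M_k)$ would give both occurrences $M_k\,u_k\,l_k\,z$ and $M_k\,l_{k-1}\,u_k\,z$.

Condition \eqref{eq:top} says that the upper entries avoid $312$, and that no lower value lies between two upper values that form an inversion. Decompose $u_1\cdots u_n$ as a direct sum of indecomposable \emph{blocks}. Then \eqref{eq:top} holds exactly when each block is a $312$-avoiding arrangement of an interval of integers. Such a block ends with its least value $c$. If it has indices $p,\dots,q$, there are $C_{q-p}$ arrangements, and each satisfies the conditions $u_k\ge t_k$ exactly when $c\ge t_q$.

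Call the path, together with the division of the upper values into blocks, the \emph{skeleton}. Give it the weight $\prod C_{q-p}$. For $j\in\{k-1,k\}$, say that $M_j$ is \emph{clear at stage $k$} if no value later than the $k$th pair lies in $(t_k,M_j)$.

\begin{lemma}\label{lem:skeleton}
The weighted skeletons can be generated, each exactly once, in stages $k=1,\dots,n$, using $O(n)$ moves and a bounded number of registers. At stage $k$ the registers determine $H_k$, the steps numbered $t_k-1$ and $t_k$, which of $M_{k-1}$ and $M_k$ are clear, and the values of those that are.
\end{lemma}

\begin{proof}
Let $v_k$ be the least lower value above $t_k$, or $2n+1$ if there is none. At stage $k$, extend the path as far as $v_k$. The steps strictly between $t_k$ and $v_k$ all go down, so a bounded number of registers describe the path on the window $(t_k-2,v_k)$.

Choose the blocks in order. Each is chosen at the first stage $k$ at which its first index is at most $k$ and its values are below $v_k$. Such a block either begins at index $k$ or has values above $v_{k-1}$. In both cases it lies in the window. So we can choose its length, check that its values are consecutive and that $c\ge t_q$, and assign its weight. We remember only the last two blocks. Since $v_n=2n+1$, every block is eventually chosen.

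Let $j\in\{k-1,k\}$ be positive. If the block containing index $j$ has not been chosen by stage $k$, then $t_k<v_k<M_j$, and $M_j$ is not clear. Otherwise it is one of the last two blocks. If it ends at an index $q>k$, then $t_k<u_q<M_j$, and again $M_j$ is not clear. If $q\le k$, then $M_j$ is clear. In that case $M_j$ is the largest value of the block, because $j\ge q-1$ and the block ends with its least value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:stack}]
We generate the skeleton as in Lemma~\ref{lem:skeleton}, and at stage $k$ we also choose the rank of $l_k$ among its candidates. By \eqref{eq:top}, the upper entries obey both rules of Lemma~\ref{lem:groups}, and they neither divide nor merge groups. Once $u_k$ is read, the holes that are at most $t_k$ are exactly the $H_k$ candidates for $l_k$. We call them \emph{visible}. The stack will hold sizes of groups, and a register will hold their sum.

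\emph{The pattern $4213$.} Store the sizes of all groups except the highest. Each stored group lies below a lower entry that has been read, so it is visible. Subtracting the stored total therefore gives the number of visible holes in the highest group. Both just before and just after $l_k$ is read, that group has an invisible hole exactly when $M_k$ is not clear. So at both moments we can tell whether it is empty. If it is, we pop the next group, if there is one, and it becomes the highest. The permissible values of $l_k$ are the visible holes of the highest group. On choosing one, we first push the size of the part below it, if that part is nonempty, and then test the part above it for emptiness.

\emph{The pattern $4123$.} After $l_{k-1}$ is read, the holes above it form one group $G$, possibly empty. (For $k=1$, take $G$ empty.) Store the sizes of the groups below it, which are all visible. After $u_k$ is read, the groups are the stored ones, what remains of $G$, and singletons above $M_{k-1}$.

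If $M_{k-1}$ is not clear, then the largest element of $G$ and all these singletons are invisible, so $l_k$ must come from a stored group. If $M_{k-1}$ is clear, then all of $G$ is visible, and the visible singletons are the lower values in $(M_{k-1},t_k]$. There are at most two of these, and they are known because $M_{k-1}\ge t_k-2$. So $|G|$ is known by subtraction.

To take $l_k$ from a stored group, pop down to and including that group, and push back its size minus one if this is positive. To take $l_k$ from $G$ or from a singleton, push the sizes of the nonempty groups below $l_k$ that are not yet stored.

For both patterns, the permissible ranks depend only on the skeleton and the previous ranks, and not on the arrangements within the blocks. There are $O(n)$ pushes, hence $O(n)$ moves, and the stack ends empty. The total weight of the complete move sequences is therefore the number of avoiders in $\E^\varepsilon_n$, and \eqref{eq:stack} computes it.
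\end{proof}

This finishes the proof of the first part of Theorem~\ref{th:main}.

\section{Wilf classes of 4-letter patterns}\label{sec:wilf}

The patterns $12\ominus\sigma$ and $21\ominus\sigma$ are Wilf-equivalent on all permutations; see \cite{BW,BWX}. On Dumont permutations of the second kind, the bijection behind this fact becomes an injection.

\begin{theorem}\label{th:ineq}
For every nonempty pattern $\sigma$ and every $n$,
\[
|\D^2_{2n}(12\ominus\sigma)|\le|\D^2_{2n}(21\ominus\sigma)|.
\]
The inequality is strict when $n=5$ and $\sigma\in\{12,21\}$.
\end{theorem}

\begin{proof}
We recall the construction used in \cite{BW,BWX}. Given $\pi$, let $F$ be the Ferrers board of cells that have an occurrence of $\sigma$ strictly to their southeast. Rearranging the dots of $F$ within $F$, on the same rows and columns, leaves $F$ unchanged. Such rearrangements divide $\S_{2n}$ into classes. A permutation contains $12\ominus\sigma$ (resp.\ $21\ominus\sigma$) exactly when it has an increasing (resp.\ decreasing) pair of dots whose bounding rectangle lies in $F$. Each class has exactly one member avoiding $12\ominus\sigma$, and exactly one avoiding $21\ominus\sigma$.

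Let $\pi\in\D^2_{2n}(12\ominus\sigma)$. No lower entry $l_k$ lies in $F$, since $l_ku_{k+1}$ would then begin an occurrence of $12\ominus\sigma$. As long as some pair $u_i>u_j$ with $i<j$ has its bounding rectangle in $F$, exchange the two values. This preserves the class and reduces the number of inversions. It also preserves the Dumont condition, because $u_i>u_j\ge t_j>t_i$. The process ends at the member of the class that avoids $21\ominus\sigma$. This gives the injection.

For $\sigma=12$ and $\sigma=21$, respectively, consider
\[
(6,1,7,2,8,3,9,4,10,5)\qquad\text{and}\qquad(6,1,7,2,8,3,9,5,10,4).
\]
Each lies in $\D^2_{10}(21\ominus\sigma)$ and has no lower entry in $F$. So all members of its class have the same lower entries. In any Dumont permutation of that class, $6$ precedes $u_4\ge7$, and $6\,u_4\,l_4\,l_5$ is an occurrence of $12\ominus\sigma$. Hence the injection is not onto.
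\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{th:main}]
The three equivalences follow from Theorem~\ref{th:first} and \cite{Bur,BEM}. The two numerical columns of Table~\ref{tab} come from the formulas above or from a direct count among the $17$ elements of $\D^2_6$ and the $155$ elements of $\D^2_8$. They distinguish all other pairs of patterns except $\{3412,4312\}$ and $\{3421,4321\}$. These two pairs are distinguished by Theorem~\ref{th:ineq}.
\end{proof}

\end{document}
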